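\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bM}{\mathbf M}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
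\DeclareMathOperator{\var}{var}

\title[Mirror P=W for an arbitrary dual complex]{The mirror P=W conjecture for semi-stable degenerations with arbitrary dual complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a semi-stable degeneration whose dual complex is a simplex, S.~Lee glued hybrid Landau--Ginzburg mirrors of the components and deduced a mirror P=W statement from mirror symmetry for the strata. We extend this theorem to every dual complex. The glued manifold need not be complex, but we show that it carries a perverse filtration and, when it is polarized, satisfies the decomposition theorem. We identify its cohomology with the limit cohomology of the degeneration so that the hyperplane class corresponds to the logarithm of monodromy. For gluings that arise from projective families, we obtain the Hodge-graded identities conjectured by Doran and Thompson from their analogues on the strata. We verify the hypotheses of the gluing theorem for Mumford degenerations, and show that the polarization cannot be omitted.
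\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry is expected to exchange degenerations of a Calabi--Yau manifold $X$ with fibrations on its mirror $Y$. Doran, Harder and Thompson \cite{DHT} made this concrete when $X$ degenerates to a union of two quasi-Fano manifolds. Each component is mirror to a Landau--Ginzburg (LG) model over a disc, and the two models glue to a manifold fibred over $\bbP^1$. Doran, Kostiuk and You \cite{DKY} studied iterations of this construction through Euler numbers and periods.

\subsection{The gluing construction}

Let $\fX$ be a semi-stable degeneration over a disc with K\"ahler total space. Write $X$ for a general fibre, $n$ for its dimension, and $X_c=X_0\cup\dots\cup X_N$ for the central fibre. Lee \cite{Lee} treats Calabi--Yau degenerations whose dual complex is the $N$-simplex. The mirror of $X_i$ is then a \emph{hybrid LG model}, a K\"ahler manifold $Y_i$ with a map $h_i$ to an $N$-dimensional polydisc, and these models are glued over $\bbP^N$. The assumption on the dual complex excludes cycles of rational curves and Kulikov degenerations of K3 surfaces of type III.

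\begin{question}
Can hybrid LG models be glued along an arbitrary dual complex, and does the result see the limit mixed Hodge structure of $X$?
\end{question}

We make two changes to the construction. First, $h_i$ need not be surjective, so that an empty stratum can have an empty mirror. Second, we contract the inner part of each coordinate disc to its centre. The result is a closed manifold $Y$ with a continuous map $\pi:Y\to\bbP^N$, which we call a \emph{gluing} (Definition \ref{def:gluing}). After the contraction, $R\pi_*\C$ is constructible with respect to the torus orbits of $\bbP^N$. It therefore defines a perverse filtration $P$ on $H^*(Y)$, whether or not $Y$ has a complex structure.

We write $U\subset\bbP^N$ for the complement of a general hyperplane, $\tilde Y=\pi^{-1}(U)$, and $L$ for the cup product with $c_1(\cO(1))$. A \emph{polarization} is a class in $H^2(Y,\R)$ that restricts to the K\"ahler class of each $Y_i$.

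\subsection{Mirror P=W conjecture}

Harder, Katzarkov and Przyjalkowski \cite{HKP} proposed that mirror symmetry exchanges weight and perverse filtrations. The version for degenerations is due to Doran and Thompson \cite{DT}. We state it as in \cite[Conjecture 1.4]{Lee}.

\begin{conj}\label{conj}
For all $p,q,l$,
\begin{align*}
\dim\Gr_F^p\Gr^W_{p+q}H^{p+q+l}_{\lim}(X)&=\dim\Gr_F^{n-q}\Gr^P_{n+p-q}H^{n+p-q+l}(Y),\\
\dim\Gr_F^p\Gr^W_{p+q}H^{p+q+l}(X_c)&=\dim\Gr_F^{n-q}\Gr^P_{n+p-q}H_c^{n+p-q+l}(\tilde Y).
\end{align*}
\end{conj}

The main theorem of \cite{Lee} gives these identities, summed over $p-q=a$, when the dual complex is a simplex and the strata satisfy mirror symmetry in a strong sense. Each stratum $X_I=\bigcap_{i\in I}X_i$ has dimension $n_I=n+1-|I|$ and corresponds to a pair $(Y_I,Y_I^+)$ of subspaces of $Y$. The hypothesis asks for isomorphisms
\begin{equation}\label{eq:theta}
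\theta_I:\bigoplus_{p-q=a}H^{p,q}(X_I)\xrightarrow{\ \sim\ }H^{n_I+a}(Y_I,Y_I^+).
\end{equation}
We call $Y$ a \emph{weak mirror} of $\fX$ if they carry the Gysin maps to the connecting homomorphisms. We call it a \emph{mirror} if, in addition, the monodromies are unipotent and the $\theta_I$ carry the restriction maps to the maps dual to the connecting homomorphisms (Definition \ref{def:mirror}). The latter is our formulation of the hypothesis used in \cite[Theorem 5.1]{Lee}. The proof there matches two $E_1$-pages term by term, so it also needs one isomorphism for each stratum, compatible with both kinds of maps.

\begin{thm}\label{thm:main}
Let $\fX$ have arbitrary dual complex, and let $\pi:Y\to\bbP^N$ be a polarized gluing that is a mirror of $\fX$. Then for all $a$ and $l$:
\begin{enumerate}
\item $\bigoplus_{p-q=a}\Gr_F^p\Gr^W_{p+q}H^{p+q+l}_{\lim}(X)\cong\Gr^P_{n+a}H^{n+a+l}(Y)$;
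\item $\bigoplus_{p-q=a}\Gr_F^p\Gr^W_{p+q}H^{p+q+l}(X_c)\cong\Gr^P_{n+a}H_c^{n+a+l}(\tilde Y)$;
\item the isomorphisms in (1) are induced by an isomorphism $H^*_{\lim}(X)\cong H^*(Y)$ that carries the logarithm of monodromy $\nu$ to $L$.
\end{enumerate}
\end{thm}

The strata may be empty or disconnected, and no Calabi--Yau or quasi-Fano condition is needed. Part (3) is the correspondence of operators predicted in \cite{DT}, and it goes beyond \cite[Theorem 5.1]{Lee} even for a simplex. Lee's argument uses the degeneration of a spectral sequence, a fact known for projective morphisms. For topological gluings it can fail (Example \ref{ex:hopf}). We prove it in the presence of a polarization (Theorem \ref{thm:decomp}).

For weak mirrors we determine the exact obstruction.

\begin{thm}\label{thm:weak}
If the polarized gluing $Y$ is only a weak mirror of $\fX$, then (2) still holds. Statement (1) holds for all $a,l$ if and only if $L$ is injective on $\Gr^P_bH^k(Y)$ whenever $k\le b-2$. This is the case if the dual complex has dimension at most one, or if the $h_i$ are the restrictions of a morphism from a projective manifold to $\bbP^N$.
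\end{thm}

The full Conjecture \ref{conj} requires a Hodge filtration on $H^*(Y)$. We treat it for projective families $\pi_t:Y_t\to\bbP^N$ that break into hybrid LG models as $t\to0$. We call these \emph{concentrated} (Definition \ref{def:conc}). For such a family the groups $H^*(Y_I,Y_I^+)$ carry limit Hodge filtrations.

\begin{thm}\label{thm:hodge}
Let $\pi_t:Y_t\to\bbP^N$ be a concentrated family whose hybrid LG models have unipotent monodromies. Suppose that for all $I,p,q$ there are isomorphisms
\[
H^{p,q}(X_I)\cong\Gr_F^{n_I-q}H^{n_I+p-q}(Y_I,Y_I^+)
\]
carrying the Gysin maps to the connecting homomorphisms. Then both identities of Conjecture \ref{conj} hold for $Y=Y_t$, for all small $t\ne0$.
\end{thm}

The main tool is Theorem \ref{thm:steenbrink}. It computes the cohomology of a unipotent perverse sheaf on $\bbP^N$, constructible along the torus orbits, by a complex of the same form as Steenbrink's $E_1$-page. The idea of looking for this page on the mirror side is Lee's. Complexes built from the quiver of a perverse sheaf have been used in other settings by Vybornov \cite{Vy} and by Khoroshkin and Varchenko \cite{KV}.

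\subsection{Toric degenerations}

Like Lee's theorem, these results assume mirror symmetry for the strata. In Section \ref{sec:toric} we verify the hypotheses of Theorem \ref{thm:main} for Mumford degenerations of abelian varieties, whose dual complexes are tori of any dimension. We then show that the theorem fails without the polarization, and also fails if the $\theta_I$ are chosen separately for each component. We do not construct mirrors of general strata, and we do not know whether the obstruction in Theorem \ref{thm:weak} ever occurs.

\section{Background}

Cohomology has complex coefficients unless stated otherwise. We put $V=\{0,\dots,N\}$ and write $I\cup j$ for $I\cup\{j\}$.

\subsection{The weight filtrations}

A \emph{diagram} $M$ consists of finite-dimensional vector spaces $M_I$, for $\emptyset\neq I\subset V$, and maps
\[
g_j:M_{I\cup j}\to M_I,\qquad r_j:M_I\to M_{I\cup j}\qquad(j\notin I).
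\]
We require that maps with different indices commute, and that $\sum_{j\notin I}g_jr_j+\sum_{j\in I}r_jg_j=0$ on $M_I$ when $|I|\ge2$. Let $dz_J$ be the exterior product of symbols $dz_j$, $j\in J$, and let $\iota_j$ be the contraction dual to $dz_j$. Define the complex
\[
S(M)=\bigoplus_{I}\ \bigoplus_{0\le k<|I|}M_I\,dz_{V\setminus I}\,u^k,
\qquad d_S=\sum_j\bigl(g_j\otimes dz_j\wedge{}+u\,r_j\otimes\iota_j\bigr).
\]
The summand $(I,k)$ has degree $1-|I|+2k$, and terms with $k\ge|I|$ are read as zero. Multiplication by $u$ is a chain map of degree two. Its cokernel $G(M)$ has $M_I$ in degree $1-|I|$. It involves only the maps $g_j$, and we use the notation $G(M)$ whenever these are given.

For $a\in\Z$, let $M^a(\fX)_I=\bigoplus_{p-q=a}H^{p,q}(X_I)$, with $g_j$ the Gysin map and $r_j$ the restriction. Both $g_jr_j$ and $r_jg_j$ are multiplication by $c_1(\cO(X_j))$. These classes add up to zero, so $M^a(\fX)$ is a diagram. The weight spectral sequences of Deligne and Steenbrink take the following form.

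\begin{thm}[{\cite[Chapters 5 and 11]{PS}, \cite{GN}}]\label{thm:B}
There are isomorphisms
\[
H^l\bigl(S(M^a(\fX))\bigr)\cong\bigoplus_{p-q=a}\Gr_F^p\Gr^W_{p+q}H^{p+q+l}_{\lim}(X),
\]
under which $H^{p,q}(X_I)u^k$ contributes to type $(p+s,q+s)$, where $s=|I|-1-k$. The map $u$ induces a non-zero multiple of $\nu$, and $u^l:H^{-l}\to H^l$ is bijective for $l\geq0$. The subcomplex $\ker u$ computes the graded pieces of $H^*(X_c)$ in the same way.
\end{thm}

By Poincar\'e duality on the strata, $\ker u\subset S(M^a(\fX))$ is dual to $G(M^{-a}(\fX))$.

\subsection{The perverse filtration}

For an algebraically constructible complex $K$ on a variety $B$, let $P_bH^k(B,K)$ be the image of $H^k(B,{}^{\mathfrak p}\tau_{\le b}K)$, and likewise with compact supports. If $\pi:Y\to\bbP^N$ is a proper continuous map and $R\pi_*\C$ is algebraically constructible, this defines $P$ on $H^*(Y)$ and on $H^*_c(\tilde Y)$. By \cite[\S4]{dCM10}, these filtrations agree with the filtrations defined by general linear flags, which are the ones used in \cite{Lee}. If $\pi$ is a morphism from a projective manifold, then
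\begin{equation}\label{eq:HL}
L^l:\Gr^P_bH^{b-l}(Y)\to\Gr^P_bH^{b+l}(Y)
\end{equation}
is bijective for all $l\ge0$ \cite[Theorem 2.1.4]{dCM05}.

\subsection{Perverse sheaves along the coordinate hyperplanes}

Call a complex on $\C^V$ or $\bbP^N$ \emph{toric} if it is constructible with respect to the torus orbits. We write $O_I\subset\bbP^N$ for the orbit on which exactly the coordinates $z_i$, $i\in I$, are non-zero, and $\bbP^I$ for its closure. In $\C^V$ put
\[
C_I=\{z_i=1\text{ for }i\in I,\ |z_j|\le1\text{ for }j\notin I\},\qquad C_I^+=\bigcup_{j\notin I}C_{I\cup j}.
\]
For a toric complex $K$ on $\C^V$, the complex
\[
M_I(K)=R\Gamma(C_I,C_I^+;K)[-|I|]
\]
is obtained by taking nearby cycles along $z_i$ for $i\in I$ and vanishing cycles along $z_j$ for $j\notin I$. Rotating $z_j$ gives a monodromy $T_j$. Up to the usual Koszul signs, the canonical map $g_j:M_{I\cup j}\to M_I$ is the connecting homomorphism. The variation $\var_j:M_I\to M_{I\cup j}$ restricts to the face $|z_j|=1$ and then integrates over the arc $z_j\ne1$. The composite of these two maps, in either order, is $T_j-1$. If all $T_j$ are unipotent, we call $K$ \emph{unipotent} and put
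\[
r_j=\var_j\circ\frac{\log T_j}{T_j-1}.
\]

\begin{thm}[{\cite{GGM}; see also \cite[\S\S2.24, 3.1, 3.2]{Sa90}}]\label{thm:GGM}
\leavevmode
\begin{enumerate}
\item[(a)] The functors $M_I$ are exact for the perverse $t$-structure. They commute with Verdier duality, which exchanges $g_j$ and $\var_j$ up to automorphisms of the functors. If $K$ is perverse, its stalk at the centre of $C_I$ is computed by the complex with $M_J(K)$ in degree $-|J|$, for $J\supset I$, and differential $\sum\pm g_j$. In particular, a morphism is invertible if every $M_I$ makes it invertible.
\item[(b)] The de Rham functor identifies unipotent toric perverse sheaves with $\Z^V$-graded modules $\bM=\bigoplus\bM^\alpha$ over the Weyl algebra such that $\dim\bM^\alpha<\infty$ and each $z_j\partial_j-\alpha_j$ is nilpotent on $\bM^\alpha$. The space $M_I$ is $\bM^\alpha$, where $\alpha_j=0$ for $j\in I$ and $\alpha_j=-1$ otherwise. Up to universal non-zero constants, $g_j=\partial_j$ and $r_j=z_j$. Every such module has finite length, and the simple ones are the delta modules of the coordinate subspaces $\C^I$.
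\end{enumerate}
\end{thm}

Let $\varpi:\C^V\setminus0\to\bbP^N$ be the projection and $\jmath:\C^V\setminus0\to\C^V$ the inclusion. For a toric perverse sheaf $\cM$ on $\bbP^N$, put
\[
\hat\cM=\pH^0R\jmath_*\varpi^*\cM[1],\qquad M_I(\cM)=M_I(\hat\cM)\quad(I\ne\emptyset).
\]
For $I\neq\emptyset$ the set $C_I$ embeds in $\bbP^N$, and $M_I(\cM)=H^{1-|I|}(C_I,C_I^+;\cM)$. We have $T_0\cdots T_N=1$. Hence these spaces form a diagram $M(\cM)$ when $\cM$ is unipotent.

\section{Hybrid LG models and their gluing}

\subsection{The construction}

Let $D$ be the closed unit disc, and fix $0<R<1$.

\begin{defin}\label{def:LG}
A \emph{hybrid LG model} is a K\"ahler manifold with a proper holomorphic map $h=(h_1,\dots,h_N)$ to an open neighbourhood of $D^N$, subject to the following condition. For each set $J$ of indices, $(h_j)_{j\in J}$ is a submersion at every point of $h^{-1}(D^N)$ where $|h_j|\ge R$ for all $j\in J$. We identify the model with the compact set $h^{-1}(D^N)$.
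\end{defin}

After rescaling, every model in the sense of \cite[Definition 3.1]{Lee} satisfies this condition. Let $\kappa:D\to D$ be the map that vanishes for $|z|\le R$ and equals $\frac{|z|-R}{1-R}\frac z{|z|}$ for $|z|\geq R$. Let $\Delta_i\subset\bbP^N$ be the polydisc on which $|z_i|$ is maximal, with coordinates $z_j/z_i$.

\begin{defin}\label{def:gluing}
Let $(Y_i,h_i=(h_{ij})_{j\ne i})$, $i\in V$, be hybrid LG models of dimension $n$. A \emph{gluing} of them is a closed oriented topological $2n$-manifold $Y$, with a continuous map $\pi:Y\to\bbP^N$ and homeomorphisms $\pi^{-1}(\Delta_i)\cong Y_i$ under which $\pi=(\kappa\circ h_{ij})_{j\ne i}$.
\end{defin}

\begin{rem}\label{rem:lee}
In \cite[Proposition 4.7]{Lee} the $h_i$ themselves glue to a map $\pi_0:Y\to\bbP^N$. Applying $\kappa$ to homogeneous coordinates with $\max|z_i|=1$ defines a map $c:\bbP^N\to\bbP^N$ homotopic to the identity, and $\pi=c\circ\pi_0$ is a gluing in our sense. The contraction plays the role of the rescaling of potentials in the proof of \cite[Theorem 5.1]{Lee}.

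If the K\"ahler forms glue to a symplectic form, its class is a polarization. A polarization also exists if the K\"ahler classes agree on common fibres of $\pi_0$, and all fibres are non-empty and connected with $b_1=0$. Indeed, the classes then define a section of $R^2\pi_{0*}\R$. It lifts to $H^2(Y,\R)$ because $H^3(\bbP^N)=0$, and its lift to each $H^2(Y_i,\R)$ is unique.
\end{rem}

\begin{prop}\label{prop:toric}
For every gluing, $R\pi_*\C$ is toric.
\end{prop}

\begin{proof}
Fix $i\in I$ and put $J=I\setminus\{i\}$. The preimage of $O_I\cap\Delta_i$ is
\[
\{R<|h_{ij}|\le1\text{ for }j\in J,\quad|h_{ik}|\le R\text{ for }k\notin I\}.
\]
On this set $\pi$ is $(h_{ij})_{j\in J}$ followed by a homeomorphism. This map is proper. By Definition \ref{def:LG} it is a submersion on every face cut out by equations $|h_{ik}|=R$. Ehresmann's theorem for manifolds with corners shows that it is a fibre bundle. By proper base change, each $R^m\pi_*\C$ is locally constant of finite rank on $O_I\cap\Delta_i$.

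These finitely many closed sets cover $O_I$, and they are convex in logarithmic coordinates. A sheaf that is locally constant on each of them is therefore constant on a small ball about any point of $O_I$.
\end{proof}

\subsection{The mirror relation}

Put $Y_I=\pi^{-1}(C_I)$ and $Y_I^+=\pi^{-1}(C_I^+)$. For $i\in I$, the set $Y_I$ is the fibre $\{h_{ij}=1,\ j\in I\setminus\{i\}\}$ of $Y_i$. With the remaining potentials it is a hybrid LG model of dimension $n_I$. In the setting of \cite{Lee}, $H^*(Y_I,Y_I^+)$ is the group denoted $H^*(Y_I,Y_{I,sm})$; see \cite[\S7]{Lee}.

Set $\cM_a=\pH^{n+a}(R\pi_*\C)$. By Theorem \ref{thm:GGM}(a),
\begin{equation}\label{eq:MI}
M_I(\cM_a)=H^{n_I+a}(Y_I,Y_I^+).
\end{equation}
Since $Y$ is a closed oriented manifold, the Verdier dual of $\cM_a$ is $\cM_{-a}$. In particular,
\begin{equation}\label{eq:sym}
\dim H^{n_I+a}(Y_I,Y_I^+)=\dim H^{n_I-a}(Y_I,Y_I^+).
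\end{equation}

\begin{defin}\label{def:mirror}
The gluing is a \emph{weak mirror} of $\fX$ if there are isomorphisms \eqref{eq:theta}, for all $a$ and all $I\ne\emptyset$, that commute with the maps $g_j$. It is a \emph{mirror} of $\fX$ if every $\cM_a$ is unipotent and $M(\cM_a)\cong M^a(\fX)$ as diagrams.
\end{defin}

The normalization of $r_j$ does not matter. Multiplying $H^{p,q}(X_I)$ by $\lambda^{p+|I|}$ preserves the $g_j$ and rescales the $r_j$ by $\lambda$. For a mirror, $\log T_j$ corresponds to $c_1(\cO(X_j))$, in agreement with \cite[Ansatz 3.7]{Lee}.

The next theorem is proved in Section \ref{sec:HL}.

\begin{thm}[Decomposition theorem]\label{thm:decomp}
If $\eta$ is a polarization of a gluing, then $\eta^a:\cM_{-a}\to\cM_a$ is an isomorphism for all $a\ge0$, and $R\pi_*\C\cong\bigoplus_a\cM_a[-n-a]$.
\end{thm}

Thus a polarized gluing satisfies
\begin{equation}\label{eq:gr}
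\Gr^P_{n+a}H^{n+a+l}(Y)=H^l(\bbP^N,\cM_a),\qquad
\Gr^P_{n+a}H_c^{n+a+l}(\tilde Y)=H^l_c(U,\cM_a).
\end{equation}

\section{Cohomology of toric perverse sheaves}

Let $\cM$ be a toric perverse sheaf on $\bbP^N$. We abbreviate $M=M(\cM)$ and $H^l=H^l(\bbP^N,\cM)$. The first result uses only the maps $g_j$ and does not require unipotence.

\begin{prop}\label{prop:one}
\leavevmode
\begin{enumerate}
\item[(a)] Let $l\ge1$, and let $A$ be either $H^{-l}(G(M))$ or $H^{-l}(U,\cM)$. There is an exact sequence
\[
0\to\coker(L:H^{-l-2}\to H^{-l})\to A\to\ker(L:H^{-l-1}\to H^{-l+1})\to0.
\]
\item[(b)] $\chi(\bbP^N,\cM)=\sum_I(-1)^{|I|-1}|I|\dim M_I$.
\item[(c)] $\dim H^l(U,\cM)=\dim H^l(G(M))$ for all $l$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The cone of $\hat\cM\to R\jmath_*\varpi^*\cM[1]$ is supported at the origin and lies in degrees $\geq1$. So the two stalks at the origin have the same cohomology in degree $-l-1$. For the first stalk this is $H^{-l}(G(M))$, by Theorem \ref{thm:GGM}(a); the term $M_\emptyset$ does not intervene because $l\ge1$. For the second it is $H^{-l}(\C^V\setminus0,\varpi^*\cM)$. The Gysin sequence of $\varpi$ gives the claim for $G(M)$.

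Let $Z=\bbP^N\setminus U$. It is transverse to the orbits, so there is an exact sequence
\[
H^{-l-2}(Z,\cM|_Z)\to H^{-l}\to H^{-l}(U,\cM)\to H^{-l-1}(Z,\cM|_Z)\to H^{-l+1}.
\]
By Artin vanishing, $H^k_c(U,\cM)=0$ for $k<0$. Hence the restriction $H^k\to H^k(Z,\cM|_Z)$ is bijective for $k\le-2$. Its composite with the Gysin map is $L$, which gives the claim for $U$.

(b) The stalk of $\cM$ on $O_J$ has Euler characteristic $\sum_{I\supset J}(-1)^{|I|-1}\dim M_I$. Moreover $\chi(O_J)$ is $1$ if $|J|=1$ and $0$ otherwise. Sum over $J$.

(c) Both sides vanish for $l>0$, and they agree for $l<0$ by (a). It remains to compare Euler characteristics. We have $\chi(O_J\cap U)=(-1)^{|J|-1}$ and $\sum_{\emptyset\ne J\subset I}(-1)^{|J|-1}=1$. Therefore $\chi(U,\cM)=\sum_I(-1)^{|I|-1}\dim M_I=\chi(G(M))$.
\end{proof}

\begin{thm}\label{thm:steenbrink}
If $\cM$ is unipotent, there are isomorphisms $H^l(S(M))\cong H^l(\bbP^N,\cM)$ that carry $u$ to a non-zero multiple of $L$.
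\end{thm}

\begin{proof}
Let $\bM$ be the graded module of $\hat\cM$. Replacing $(g_j,r_j)$ by $(\lambda g_j,\mu r_j)$ gives an isomorphic complex $S(M)$, with $u$ rescaled: multiply the summand $(I,k)$ by $\lambda^{-|I|}(\lambda\mu)^k$. So we may assume that $g_j=\partial_j$ and $r_j=z_j$.

Since $\prod T_j=1$, the Euler field $\xi=\sum z_j\partial_j$ acts on $\bM^\alpha$ by the scalar $\sum\alpha_j$. Let $\mathcal C$ be the category of modules in Theorem \ref{thm:GGM}(b) with this property. It is closed under subquotients. Each $\bM$ in $\mathcal C$ descends from $\C^V\setminus0$ to a $\mathcal D$-module $\cN$ on $\bbP^N$, and descent is exact. For our module, the de Rham complex of $\cN$ is $\cM$, because $\varpi^*[1]$ is fully faithful on perverse sheaves.

Let $\mathcal A(\bM)$ be the complex of global smooth forms on $\bbP^N$ with values in $\cN^{\mathrm{an}}$, shifted by $[N]$. The sheaf of smooth functions is fine, and it is flat over $\cO$ \cite[Chapter VI]{Ma}. Hence $\mathcal A$ is an exact functor on $\mathcal C$, and it computes the de Rham cohomology of $\cN$. We construct a natural quasi-isomorphism $S(M)\to\mathcal A(\bM)$ by Cartan's form of the Chern--Weil map.

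View $\sigma\in M_I\,dz_{V\setminus I}$ as an $\bM$-valued holomorphic form on $\C^V$. For the moment allow $I=\emptyset$ and all $k\geq0$. The operator $\sum g_j\otimes dz_j\wedge$ is the de Rham differential $d$, and $\sum r_j\otimes\iota_j$ is the contraction $\iota_\xi$. The form $\sigma$ has weight zero, so $(d\iota_\xi+\iota_\xi d)\sigma=0$. Let
\[
\beta=\partial\log\textstyle\sum_j|z_j|^2.
\]
This is a $\C^*$-invariant $(1,0)$-form with $\iota_\xi\beta=1$, and $d\beta$ is a non-zero multiple of the Fubini--Study form. Define
\[
\Phi(\sigma u^k)=(-d\beta)^k\wedge(\sigma-\beta\wedge\iota_\xi\sigma).
\]
This form is invariant and horizontal, so it descends to $\bbP^N$. The identity
\[
d(\sigma-\beta\wedge\iota_\xi\sigma)=(d\sigma-\beta\wedge\iota_\xi d\sigma)-d\beta\wedge\iota_\xi\sigma
\]
shows that $d\circ\Phi=\Phi\circ(d+u\iota_\xi)$.

The form $\Phi(\sigma u^k)$ has type $(N+1-|I|+k,\,k)$ on a manifold of dimension $N$. It therefore vanishes when $k\ge|I|$. Thus $\Phi$ induces a chain map $S(M)\to\mathcal A(\bM)$, natural in $\bM$, that carries $u$ to multiplication by $-d\beta$.

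Both functors are exact, so by the five lemma it suffices to prove that $\Phi$ is a quasi-isomorphism for the delta module of $\C^I$. If $I=\emptyset$, both complexes vanish. Otherwise $M_J=0$ for $J\neq I$, and $M_I\,dz_{V\setminus I}$ is spanned by $\sigma=\bigwedge_{j\notin I}dz_j/z_j$. The complex $S(M)$ has zero differential and basis $\sigma u^k$, $0\le k<|I|$. The de Rham complex of $\cN$ is $\C_{\bbP^I}[|I|-1]$, and $\Phi(\sigma)=\sigma$ generates its cohomology sheaf. Multiplying by the powers of the Fubini--Study form gives a basis of $H^*(\bbP^I)$, as required.
\end{proof}

\section{Mirror P=W conjecture}

\subsection{Topological gluings}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:gr}, Theorem \ref{thm:steenbrink} and the mirror hypothesis,
\[
\Gr^P_{n+a}H^{n+a+l}(Y)\cong H^l\bigl(S(M(\cM_a))\bigr)\cong H^l\bigl(S(M^a(\fX))\bigr).
\]
Now (1) follows from Theorem \ref{thm:B}.

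For (2), the space $H^l_c(U,\cM_a)$ is dual to $H^{-l}(U,\cM_{-a})$. By Proposition \ref{prop:one}(c), its dimension is that of $H^{-l}(G(M^{-a}(\fX)))$. The dual of this space is $H^l(\ker u)$ for the diagram $M^a(\fX)$, and Theorem \ref{thm:B} applies. This argument uses only the weak mirror hypothesis.

For (3), Theorem \ref{thm:decomp} gives a splitting $H^*(Y)\cong\bigoplus_{a,l}H^l(\bbP^N,\cM_a)$ of $P$. It commutes with $L$, because $L$ is defined by a class on the base. Deligne's bigrading identifies $H^*_{\lim}(X)$ with $\bigoplus\Gr_F\Gr^WH^*_{\lim}(X)$, compatibly with $\nu$. The sum of the isomorphisms in (1) therefore carries $\nu$ to $\lambda L$ for some $\lambda\ne0$. Multiplying it by $\lambda^{-\lfloor l/2\rfloor}$ on the summands of index $l$ removes the constant.
\end{proof}

\begin{rem}
By Theorems \ref{thm:main}(3) and \ref{thm:B}, the maps \eqref{eq:HL} are bijective for a polarized mirror. Thus $P$ is, up to reindexing, the weight filtration of the nilpotent operator $L$. In particular it equals the perverse filtration of any morphism, for any projective structure on $Y$, under which an ample class pulls back to $\pi^*c_1(\cO(1))$.
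\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We have already proved (2). Fix $a$, write $S=S(M^a(\fX))$ and $G=G(M^a(\fX))$, and put
\[
x_l=\dim H^{-l}(S),\qquad y_l=\dim H^{-l}(\bbP^N,\cM_a),\qquad k_l=\dim\ker\bigl(L|_{H^{-l}(\bbP^N,\cM_a)}\bigr).
\]
The sequence $0\to S^{m-2}\xrightarrow{u}S^m\to G^m\to0$ is exact for $m\le1$, and $u$ is injective on $H^m(S)$ for $m<0$. Hence $\dim H^{-l}(G)=x_l-x_{l+2}$ for $l\ge1$. By the weak mirror hypothesis and Proposition \ref{prop:one}(a), the same number is $y_l-y_{l+2}+k_{l+2}+k_{l+1}$. Descending induction gives
\begin{equation}\label{eq:defect}
x_l-y_l=\sum_{m>l}k_m\qquad(l\ge1).
\end{equation}
So (1) forces $k_m=0$ for all $m\ge2$. Conversely, suppose that these numbers vanish for every $a$. Then (1) holds for negative $l$ by \eqref{eq:defect}, and for positive $l$ by duality on both sides. It holds for $l=0$ because $\chi(\bbP^N,\cM_a)=\chi(S)$, by Proposition \ref{prop:one}(b).

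If the dual complex has dimension at most one, then $M_I(\cM_a)=0$ for $|I|\ge3$. So $\cM_a$ is supported in dimension at most one and has no cohomology in degrees $\le-2$.

Finally, suppose that the $h_i$ are restrictions of a morphism $\pi_0$ from a projective manifold. By Remark \ref{rem:proj} below, $\pi$ and $\pi_0$ define the same perverse filtration on $H^*(Y)$. The injectivity then follows from \eqref{eq:HL}.
\end{proof}

\subsection{Projective families}

Let $B$ be a smooth algebraic curve with a point $0$ and a local coordinate $t$. Let $\mathcal Y\to B\setminus0$ be smooth and projective of relative dimension $n$. Let $\Pi:\mathcal Y\to\bbP^N\times(B\setminus0)$ be a morphism over $B\setminus0$, with fibres $\pi_t:Y_t\to\bbP^N$.

\begin{defin}\label{def:conc}
The family is \emph{concentrated} if the following holds for every $I\ne\emptyset$ and every compact set $C\subset\{z_i\ne0\text{ for }i\in I\}$. For all small $t\neq0$, the composite of $\pi_t$ with the linear projection to $O_I$ is a submersion along $\pi_t^{-1}(C)$.
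\end{defin}

An example is a pencil of smooth plane cubics tending to the coordinate triangle. In a concentrated family, $Y_t$ is a gluing of the hybrid LG models $\pi_t^{-1}(\Delta_i)$ for all small $t$. Let $K=\psi_tR\Pi_*\Q$ be the nearby cycle complex on $\bbP^N$.

\begin{lem}\label{lem:nearby}
The complex $K$ is toric, and $H^*(C_I,C_I^+;K)\cong H^*(Y_I,Y_I^+;\Q)$, compatibly with the $g_j$ and the $T_j$.
\end{lem}

\begin{proof}
In a chart $z_i=1$, call a \emph{box} a product whose factors are non-zero points, closed discs not containing $0$, or closed discs centred at $0$. A coordinate that is constrained on a face of a box is non-zero on that face. Hence $\pi_t$ is transverse to all faces for small $t$, uniformly in compact families of boxes.

By Ehresmann's theorem, the preimages of a box form a fibre bundle over a small punctured $t$-disc. Moreover, if $C\subset C'$ are boxes that contain $0$ in the same factors, the inclusion of their preimages is a homotopy equivalence. Every box has a basis of neighbourhoods $C'$ of this kind. So $H^*(C,K)\cong H^*(\pi_t^{-1}(C),\Q)$, and $H^*(C',K)\to H^*(C,K)$ is bijective. Letting the discs centred at $0$ shrink to points shows that $K$ is locally constant along each $O_I$. The sets $C_I$ and their rotations are boxes, so the remaining assertion follows by Mayer--Vietoris.
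\end{proof}

In this subsection we put $\cM_a=\pH^{n+a}K$. It is a mixed Hodge module \cite{Sa90}. Its iterated nearby and vanishing cycles give
\[
M_I(\cM_a)=H^{n_I+a}(Y_I,Y_I^+;\Q)
\]
a mixed Hodge structure, normalized by $M_I(\Q_{\bbP^I}[|I|-1])=\Q(0)$. This defines the filtration $F$ in Theorem \ref{thm:hodge}. The $g_j$ are morphisms of mixed Hodge structures, and the description of the stalk at the origin in Theorem \ref{thm:GGM}(a) respects these structures \cite[\S2.24]{Sa90}.

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Fix $a$, and regard every mixed Hodge structure as a graded vector space through the exact functor $\Gr_F$. Grade $S=S(M^a(\fX))$ by giving $H^{p,q}(X_I)u^k$ the grade $n_I-q+k$. The differential preserves the grade, and $u$ raises it by one. By Theorem \ref{thm:B}, classes of type $(p,q)$ in $H^*_{\lim}(X)$ or $H^*(X_c)$ have grade $n-q$. The hypothesis says that $S/uS$ and $G(M(\cM_a))$ are isomorphic as complexes of graded spaces.

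Let $\cP=\pH^{n+a}(R\pi_{t*}\Q)$. We must show that $H^l(S)\cong H^l(\bbP^N,\cP)$ and $H^l(\ker u)\cong H^l_c(U,\cP)$ as graded spaces.

Nearby cycles are perverse exact up to the usual shift, and they commute with proper direct images. Hence $H^l:=H^l(\bbP^N,\cM_a)$ is the limit of the Hodge structures $H^l(\bbP^N,\cP)$, and it has the same graded dimensions. By \eqref{eq:HL}, $L^l:H^{-l}\to H^l(l)$ is bijective. The maps in the proof of Proposition \ref{prop:one}(a) are morphisms of mixed Hodge structures. So for $l\ge1$,
\[
\coker\bigl(L:H^{-l-2}(-1)\to H^{-l}\bigr)\cong H^{-l}(S/uS)\cong\coker\bigl(u:H^{-l-2}(S)\to H^{-l}(S)\bigr).
\]
The Lefschetz decompositions for $L$ and $u$ now give $H^l\cong H^l(S)$ as graded spaces for all $l\ne0$.

By unipotence and the theorem of the fixed part, each simple constituent of the Hodge module $\cM_a$ is a constant Hodge structure tensored with some $\Q_{\bbP^I}[|I|-1]$. Applying the exact functors $M_I$, we find that
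\begin{equation}\label{eq:K0}
[\cM_a]=\sum_I\bigl[M_I(\cM_a)\otimes\Q_{\bbP^I}[|I|-1]\bigr]
\end{equation}
in the Grothendieck group. Consequently
\[
\sum_l(-1)^l[H^l]=\sum_I(-1)^{|I|-1}\sum_{k<|I|}[M_I(\cM_a)(-k)].
\]
This is the graded Euler characteristic of $S$, which settles $l=0$ and proves the first identity.

For the second identity, both sides vanish when $l<0$. The part of Proposition \ref{prop:one}(a) concerning $U$ uses only transversality, so it applies to $\cP$. Together with duality and \eqref{eq:HL}, it identifies $H^l_c(U,\cP)$ with the kernel of $L$ on $H^l(\bbP^N,\cP)$ for $l\ge1$. Likewise $H^l(\ker u)$ is the kernel of $u$ on $H^l(S)$ for $l\ge1$, since $u$ is surjective on $S^m$ and on $H^m(S)$ for $m\geq-1$. The graded dimensions of these kernels agree by the first identity and hard Lefschetz.

For $l=0$ we again compare Euler characteristics. Restriction to a general hyperplane $Z$ is non-characteristic, so it commutes with $\psi_t$. Subtracting the contribution of $Z$ from that of $\bbP^N$, we see that $H^*_c(U,\cP)$ and $H^*_c(U,\cM_a)$ have the same graded Euler characteristic. By \eqref{eq:K0} it equals $\sum_I(-1)^{|I|-1}[M_I(\cM_a)(1-|I|)]$. This is the graded Euler characteristic of $\ker u$.
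\end{proof}

\section{Toric degenerations}\label{sec:toric}

\subsection{Mumford degenerations}

Let $\cT$ be a unimodular triangulation of $\R^n$ with vertex set $\Z^n$. Assume that it is invariant under a subgroup $\Gamma\subset\Z^n$ of finite index, and that $\cT/\Gamma$ is a simplicial complex. Let $\varphi$ be an integral piecewise affine function, strictly convex with respect to $\cT$, such that $\varphi(\cdot+\gamma)-\varphi$ is affine for each $\gamma\in\Gamma$.

Mumford's construction \cite{Mu} gives a projective semi-stable degeneration $\fX$ of abelian $n$-folds with dual complex $\cT/\Gamma$ and $V=\Z^n/\Gamma$. For a simplex $I$, the stratum $X_I$ is the smooth toric variety defined by the star of $I$. Its cohomology ring is generated by the classes $e_j=c_1(\cO(X_j))$, with relations
\begin{equation}\label{eq:SR}
\prod_{j\in J}e_j=0,\qquad\sum_jf(j)e_j=0.
\end{equation}
In the first relation, $J$ is disjoint from $I$ and $I\cup J$ is not a simplex. In the second, $f$ is an integral affine function and $j$ runs over the vertices of the star of a lift of $I$ to $\R^n$.

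\begin{prop}\label{prop:mumford}
The degeneration $\fX$ has a polarized mirror $Y$, homeomorphic to a torus of dimension $2n$.
\end{prop}

\begin{proof}
\emph{The gluing.} On $(\C^*)^n$ consider the monomials $\vartheta_v=e^{-\varphi(v)}x^v$, $v\in\Z^n$. Let $\gamma\in\Gamma$ act by multiplication by $e^{A_\gamma}$, where $A_\gamma\in\R^n$ is the linear part of $\varphi(\cdot+\gamma)-\varphi$. This action permutes the $\vartheta_v$ up to a common factor. Put $Y=(\C^*)^n/\Gamma$.

The locus $Y_v$ where $|\vartheta_v|$ is maximal is $Q_v\times(S^1)^n$. The polytopes $Q_v$ and their intersections $Q_I$ form the cell decomposition dual to $\cT$. Put $h_{vw}=\vartheta_w/\vartheta_v$ for $w$ adjacent to $v$, and $h_{vw}=0$ for the other elements of $V$. Then $h_v$ is a closed embedding of $(\C^*)^n$ in $\C^N$.

Take $R$ close to $1$. At any point, the vertices $w$ with $|\vartheta_w|\ge R\max_v|\vartheta_v|$ then span a simplex. Hence each $(Y_v,h_v)$ is a hybrid LG model, and the maps $\kappa\circ h_v$ agree on overlaps. With exact K\"ahler forms on $(\C^*)^n$, the class $0$ is a polarization.

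\emph{Dimensions.} Since $h_v$ is finite, Lemma \ref{lem:local} below shows that $\cM_a=0$ for $a\ne0$. Write $M_I=M_I(\cM_0)$. By unimodularity, $Y_I$ is the product of $Q_I$ with a connected torus of dimension $n_I$. Over an open face of $Q_I$ of positive dimension, $Y_I\setminus Y_I^+$ has a circle factor. Over a vertex it is an open $n_I$-cell. Taking Euler characteristics, we see that $\dim M_I$ is the number of vertices of $Q_I$. This number is $\dim H^*(X_I)$.

\emph{The module structure.} For $J$ disjoint from $I$, the operator $\prod_{j\in J}(T_j-1)$ on $M_I$ factors through $M_{I\cup J}$. It therefore vanishes if $I\cup J$ is not a simplex. The action of $(S^1)^n$ on $Y_v$ trivializes the monodromy along the corresponding loops. Together with $\prod T_j=1$, this gives $\prod_jT_j^{f(j)}=1$ for $f$ as in \eqref{eq:SR}.

Let $(\lambda_j)$ be a joint eigenvalue of the $T_j$ on $M_I$. By the first relation, $I\cup\{j:\lambda_j\ne1\}$ is a simplex. Taking for $f$ its barycentric coordinates shows that every $\lambda_j$ is $1$. So the $T_j$ are unipotent, and their logarithms satisfy \eqref{eq:SR}. Thus $M_I$ is a module over $H^*(X_I)$, with $e_j$ acting as $\log T_j$.

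\emph{The isomorphism.} Restriction to the positive real locus gives maps $M_I\to H^{n_I}(Q_I,\partial Q_I)$. They define a chain map from $G(M)$ to the cellular cochain complex of the dual cell decomposition. By Poincar\'e duality, the latter is the simplicial chain complex of $\cT/\Gamma$. We obtain linear forms $\tau_I:M_I\to\C$ with $\tau_I\circ g_j=\tau_{I\cup j}$, which are bijective when $I$ is an $n$-simplex. Define $\rho_I:M_I\to H^*(X_I)$ by
\[
\int_{X_I}\rho_I(m)\,y=\tau_I(y\cdot m)\qquad\text{for all }y\in H^*(X_I).
\]
It is a map of $H^*(X_I)$-modules. For a polynomial $y$ in the $e_j$, we have
\[
\tau_I(y\cdot g_jm)=\tau_{I\cup j}(y\cdot m),\qquad
\tau_{I\cup j}(y\cdot r_jm)=\tau_I(y\cdot g_jr_jm)=\tau_I(ye_j\cdot m).
\]
By the projection formula, $\rho$ is a morphism of diagrams $M\to M^0(\fX)$.

Choose an $n$-simplex $J\supset I$. The composite $M_J\to M_I$ of maps $g_j$ is non-zero, because $\tau_J\ne0$. Since $\cM_0$ is self-dual, the composite $M_I\to M_J$ of maps $r_j$ is non-zero as well. As $\rho_J$ is bijective, the image of $\rho_I$ contains a class with non-zero restriction to the point $X_J$. Such a class is a unit of $H^*(X_I)$. Hence $\rho_I$ is surjective, and it is bijective by the dimension count.
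\end{proof}

\subsection{Necessity of the hypotheses}

Let $\fX$ and $Y$ be as in Proposition \ref{prop:mumford}, and let $E$ be an elliptic curve. The spaces $\bigoplus_{p-q=a}H^{p,q}(E)$ and $H^{1+a}(E)$ have the same dimension. By the K\"unneth formula, $Y\times E$ is a polarized mirror of $\fX\times E$. So any gluing that satisfies Theorem \ref{thm:main}(1) for $\fX\times E$ has first Betti number $2n+2$.

\begin{example}[The polarization]\label{ex:hopf}
Let $\hat Y\to Y$ be the pull-back of the Hopf circle bundle on $\bbP^N$, and put $Y'=\hat Y\times S^1$. The argument of $z_i$ trivializes the bundle over $\Delta_i$. So $Y'$ is a gluing of the models $Y_i\times E$, and the transition maps act on $E$ by translations. The trivializations for $i\in I$ agree over $C_I$, and each map $g_j$ or $r_j$ is computed within a single $\Delta_i$. Hence $Y'$ has the same diagrams as $Y\times E$, and it is a mirror of $\fX\times E$.

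However, $L\ne0$ on $H^*(Y)$ by Theorem \ref{thm:main}(3), so the Gysin sequence gives $b_1(Y')=2n+1$. Thus statement (1) fails for $Y'$.
\end{example}

\begin{example}[Compatibility between components]
Take $n=1$, so that $Y$ is a cycle of annuli. Cut $Y\times E$ along one of the tori $(Y_v\cap Y_w)\times E$, and reglue by $-1$ on $E$. The area class of $E$ is a polarization of the result. Each piece, together with its strata, is still mirror to the corresponding component of $\fX\times E$. But the first Betti number is now $2$ instead of $4$. So $\theta_I$ must not depend on the component from which $X_I$ is viewed.
\end{example}

\section{Hard Lefschetz for hybrid LG models}\label{sec:HL}

Fix a gluing and a set $I\ne\emptyset$. Put $d=n_I$ and $s=N+1-|I|$. Let $\omega$ be a K\"ahler class of the model $Y_I$. Let $h$ be its potential, a proper holomorphic map to a neighbourhood of $D^s$. Saito's theorem for proper K\"ahler morphisms \cite[Theorem 1]{Sa22} gives perverse sheaves $\cP_b$ with
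\[
Rh_*\C[d]\cong\bigoplus_b\cP_b[-b],\qquad\omega^b:\cP_{-b}\xrightarrow{\ \sim\ }\cP_b\quad(b\geq0).
\]
Let $D^s_+\subset D^s$ be the set where some coordinate equals $1$.

\begin{lem}\label{lem:local}
We have $H^m(D^s,D^s_+;\cP_b)=0$ for $m\ne0$. Consequently $H^{d+a}(Y_I,Y_I^+)=H^0(D^s,D^s_+;\cP_a)$, and
\[
\omega^a:H^{d-a}(Y_I,Y_I^+)\to H^{d+a}(Y_I,Y_I^+)
\]
is bijective for $a\ge0$.
\end{lem}

\begin{proof}
Put $e(b,m)=\dim H^m(D^s,D^s_+;\cP_b)$. Restrict $\cP_b$ to the complement of the hyperplanes $z_j=1$ and extend it by zero. The resulting constructible complex still satisfies the perverse support condition, so it has no cohomology in positive degrees on a Stein open set \cite[Theorem 10.3.8]{KS}. Since $D^s$ has a basis of Stein neighbourhoods, $e(b,m)=0$ for $m>0$.

We have $\dim H^{d+a}(Y_I,Y_I^+)=\sum_{b+m=a}e(b,m)$. The symmetry \eqref{eq:sym} therefore gives $\sum(b+m)\,e(b,m)=0$. The symmetry $e(b,m)=e(-b,m)$ gives $\sum b\,e(b,m)=0$. Hence $\sum m\,e(b,m)=0$. No term of this sum is positive, so $e(b,m)=0$ for $m<0$ as well.

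The perverse Leray spectral sequence of the pair is thus concentrated in one column. This gives the stated identification, compatibly with $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
The class $\eta$ defines a morphism $R\pi_*\C\to R\pi_*\C[2]$, and hence morphisms $\eta^a:\cM_{-a}\to\cM_a$. Under \eqref{eq:MI}, $M_I(\eta^a)$ is the cup product with the $a$-th power of a K\"ahler class of $Y_I$. It is bijective by Lemma \ref{lem:local}. By Theorem \ref{thm:GGM}(a), $\eta^a$ is an isomorphism. Deligne's criterion \cite{De} states that a bounded complex with such a Lefschetz operator is the direct sum of its shifted perverse cohomology sheaves.
\end{proof}

\begin{rem}\label{rem:proj}
Suppose that $\pi=c\circ\pi_0$ as in Remark \ref{rem:lee}, where $\pi_0$ is a morphism from a projective manifold. Write $R\pi_{0*}\C[n]\cong\bigoplus_b\cP'_b[-b]$ with $\cP'_b$ perverse. By Definition \ref{def:LG}, the affine subspace spanned by $C_I$ is non-characteristic for this complex near $C_I$. So $\cP'_b[1-|I|]$ restricts on it to the sheaf $\cP_b$ above. Since $c^{-1}(C_I)=C_I$, Lemma \ref{lem:local} shows that every $M_I(Rc_*\cP'_b)$ lies in degree zero. Thus the summand $Rc_*\cP'_b$ is perverse, and $\pi$ and $\pi_0$ define the same perverse filtration on $H^*(Y)$.
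\end{rem}

\end{document}
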